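\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Conditional intermediate entropy at extremal Birkhoff averages of real-analytic observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
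\maketitle

\begin{abstract}
On a basic set of a flow, the ergodic measures with a prescribed Birkhoff average take all intermediate entropies, provided that the average is not extremal. At extremal averages this fails for $C^\infty$ observables, and a mechanism of the same kind underlies the recent counterexample to Katok's intermediate entropy conjecture. We prove that the property does hold at extremal averages of real-analytic observables, in every dimension, for algebraic hyperbolic flows and for all real-analytic expanding maps. In particular, a unique maximizing measure of an analytic observable has zero entropy, which was known for expanding circle maps. The proof shows that analyticity forces a hidden Markov structure on every ergodic maximizing measure.
\end{abstract}

\section{Introduction}

The horseshoe theorem of Katok \cite{Ka} implies that a $C^{1+\alpha}$ surface diffeomorphism has ergodic measures of every entropy in $[0,h_{top})$. Katok conjectured the same for $C^2$ diffeomorphisms in any dimension. Lin and Tian \cite{LT} have disproved this in class $C^\infty$, in all dimensions at least three. They couple a horseshoe to a drift that vanishes exactly on a prescribed subshift. Such a drift is built from flat functions, so one would like to know what happens for real-analytic data.

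The same issue appears in the conditional form of the problem studied by Hou and Tian \cite{HT}. Let $\Lambda$ be a basic set of a flow $\Phi$ and let $g$ be continuous. Write $\mathcal M(\Phi,\Lambda)$ for the invariant measures, $d^*$ for a weak$^*$ metric, and
$$L_g=\Big\{\int g\,d\mu:\mu\in\mathcal M(\Phi,\Lambda)\Big\},\qquad M_g(\alpha)=\Big\{\mu\in\mathcal M(\Phi,\Lambda):\int g\,d\mu=\alpha\Big\}.$$
The superscript $erg$ restricts to ergodic measures. By \cite[Theorem A]{HT}, if $\Lambda$ is a horseshoe and $\alpha\in\mathrm{Int}(L_g)$, then every $c\geq0$ below the largest entropy in $M_g(\alpha)$ is the entropy of a measure in $M_g^{erg}(\alpha)$.

The endpoints of $L_g$ have to be excluded there. A horseshoe contains a uniquely ergodic compact set of positive entropy \cite{Gr}. If $g\le0$ is $C^\infty$ and vanishes exactly on that set, then $M_g(0)$ is a single measure of positive entropy. This leads to the following question.

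\begin{question}\label{q}
If the system and the observable are real-analytic, does the conditional intermediate entropy property hold at the endpoints of $L_g$?
\end{question}

At the upper endpoint, $M_g(\alpha)$ is the set of maximizing measures of $g$. Jenkinson \cite{Je} asked whether an analytic function can have a unique maximizing measure of positive entropy. For analytic expanding circle maps, Gao and Shen \cite{GS} proved that all maximizing measures have zero entropy unless $g$ is cohomologous to a constant. Gao, Shen and Zhang \cite{GSZ} name the lack of a higher-dimensional version of this theorem as one obstacle to extending their work on periodic optimization.

The zero entropy conclusion is false in higher dimensions. For instance, let a closed hyperbolic manifold contain a closed totally geodesic surface, and let $g\le0$ be analytic and vanish exactly on the unit tangent bundle of that surface. We show that the intermediate entropy property is what survives. We first describe the flows.

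\begin{definition}
Let $G$ be a Lie group, and let $X\in\mathfrak g$ be such that $\mathrm{ad}X$ is diagonalizable over $\mathbb R$. Let $G_0$ be a compact subgroup fixing $X$, with $\ker\mathrm{ad}X=\mathbb RX\oplus\mathfrak g_0$. Let $\Gamma$ be a discrete subgroup acting freely on $G/G_0$. Right multiplication by $\exp(tX)$ on $\Gamma\backslash G/G_0$ is called an \emph{algebraic hyperbolic flow}. A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set that is not a single orbit. It need not have totally disconnected cross-sections.
\end{definition}

Examples are the geodesic flows of compact or convex cocompact locally symmetric spaces of negative curvature, and the suspensions of hyperbolic toral automorphisms diagonalizable over $\mathbb C$. Our first main result is the following.

\begin{theoremalph}\label{A}
Let $\Lambda$ be a basic set of an algebraic hyperbolic flow, or of a real-analytic time change of one. Let $g$ be real-analytic near $\Lambda$ and let $\alpha$ be an endpoint of $L_g$. Then for any $\mu\in M_g^{erg}(\alpha)$, any $0\le c\le h_\mu(\Phi)$ and any $\zeta>0$, there is $\nu\in M_g^{erg}(\alpha)$ with $d^*(\nu,\mu)<\zeta$ and $h_\nu(\Phi)=c$.
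\end{theoremalph}

Our second main result needs no algebraic structure and no conformality. A \emph{repeller} is a compact, transitive, locally maximal invariant set on which the derivative is uniformly expanding. It may be the whole manifold.

\begin{theoremalph}\label{B}
The conclusion of Theorem \ref{A} holds for every repeller of a real-analytic map, in any dimension, and every real-analytic observable.
\end{theoremalph}

Together with \cite{HT}, Theorem \ref{A} removes the interiors from the description of the joint range of averages and entropies.

\begin{corollaryalph}\label{C}
In the setting of Theorem \ref{A},
$$\Big\{\Big(\int g\,d\mu,h_\mu(\Phi)\Big):\mu\in\mathcal M_{erg}(\Phi,\Lambda)\Big\}=\Big\{\Big(\int g\,d\mu,h_\mu(\Phi)\Big):\mu\in\mathcal M(\Phi,\Lambda)\Big\}.$$
In the setting of either theorem, $g$ has a maximizing measure of zero entropy. In particular, if its maximizing measure is unique, then that measure has zero entropy.
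\end{corollaryalph}

\begin{remark}
We do not answer Question \ref{q} for arbitrary analytic hyperbolic flows, and we do not settle Katok's conjecture for analytic diffeomorphisms in general. The algebraic hypothesis gives analytic weak foliations (Section \ref{s2}) and uniform linearizing charts (Subsection \ref{s42}).
\end{remark}

The proof has three steps. We encode the maximizing property by linear relations between pasts and futures. For any ergodic measure, the relations that hold to infinite order along an unstable leaf depend only on the future. For analytic data they hold exactly. They then serve as the states of a Markov chain, all of whose paths are maximizing.

Several ingredients have precedents. Theorem \ref{future} is an invariance principle in the spirit of \cite{Le,AV}. Its proof uses asymptotic product structure, as in \cite{BPS}, together with dependent random choice \cite{FS}. Lemma \ref{small} is a non-concentration estimate of the kind used in \cite{KLW}. The stable jets of Subsection \ref{s42} are related to Tsujii's templates \cite{Ts}. Representing Markov chains by interval maps is classical; see for example \cite{Al}.

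\subsection*{Outline of the paper}
In Section \ref{s2} we code the system and introduce a linear cocycle. In Section \ref{s3} we define flat vectors and show that they depend only on the future. In Section \ref{s4} we use analyticity to show that flat vectors vanish locally. In Section \ref{s5} we prove the main results.

\section{A symbolic model and a linear cocycle}\label{s2}

Replacing $g$ by $-g$ if necessary, we assume $\alpha=\max L_g$.

\subsection{The model}
Let $\Sigma$ be an irreducible two-sided edge shift. A point $x$ has a past $x^-=(x_n)_{n<0}$ and a future $x^+=(x_n)_{n\ge0}$. They meet at a vertex, called the vertex of $x$. We reduce both theorems to the following data.
\begin{description}
\item[(1)] Complex balls $D^u,D^s$ of radius $r$ and, for each edge $e$, injective holomorphic contractions $\xi_e:D^u\to D^u$ and $\eta_e:D^s\to D^s$ with relatively compact images. They define points $a(x)$ and $b(x)$ by
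$$a(x)=\xi_{x_0}(a(\sigma x)),\qquad b(\sigma x)=\eta_{x_0}(b(x)).$$
These points lie within $r/100$ of the centers. The same holds with radius $3r/4$.
\item[(2)] Functions $\varphi_e$, holomorphic near the closure of $D^u\times D^s$, and the real potential $\varphi(x)=\varphi_{x_0}(a(\sigma x),b(x))$.
\item[(3)] A positive H\"older roof function $\tau$.
\end{description}
Invariant measures on $\Sigma$ project continuously onto the invariant measures of the system, and ergodic measures have ergodic lifts. The projection of $\mu$ has entropy $h(\mu)/\int\tau\,d\mu$, where $h(\mu)=h_\mu(\sigma)$. Always $\int\varphi\,d\mu\le0$, with equality exactly when the projection lies in $M_g(\alpha)$. In that case we call $\mu$ \emph{maximizing}.

For a repeller, take a fine Markov partition and analytic charts adapted to an expanding metric. The $\xi_e$ are the inverse branches, $D^s$ is a point, $\varphi=g-\alpha$ and $\tau=1$.

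For a flow, write $\mathfrak g=\mathfrak n^u\oplus\mathbb RX\oplus\mathfrak g_0\oplus\mathfrak n^s$. The absolute values of the nonzero eigenvalues of $\mathrm{ad}X$ are the \emph{weights}. Fix a $G_0$-invariant inner product for which the eigenspaces are orthogonal. Near $\gamma G_0$, label the weak stable leaf through $\gamma\exp a$ by $a\in\mathfrak n^u$, and the weak unstable leaf through $\gamma\exp b$ by $b\in\mathfrak n^s$. Then $(a,b)$ is an analytic chart on the local orbit space, which we call a \emph{normal chart}.

Changes between nearby normal charts act separately on $a$ and $b$, and they extend holomorphically to a ball of fixed radius. Moving the base point along the algebraic flow for time $t$ gives a linear change. It multiplies the weight $w$ part of $a$ by $e^{wt}$ and that of $b$ by $e^{-wt}$, up to an isometry preserving weights.

Bowen's construction \cite{Bow} can be started from analytic transverse discs, and it moves them only by constant times. It gives a finite-to-one coding with analytic return times. Let $\varphi$ be the integral of $g-\alpha$ up to the first return. There is $r_0>0$ such that $\varphi$ is holomorphic and uniformly bounded on balls of radius $2r_0$, in the normal charts at $x$ and $\sigma x$, for every $x$. Choose $r\ll r_0$, as specified in Subsection \ref{s42}. Then pass to a higher block presentation whose rectangles are much smaller than $r$. One normal chart for each vertex gives (1)--(3).

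\subsection{The cocycle}
By Ma\~n\'e's lemma (see \cite{Bou}) there is a H\"older function $u$ on $\Sigma$ with $\varphi\le u\circ\sigma-u$. Let $K$ be the subshift of points along whose orbit equality holds. It carries all maximizing measures. For $x\in K$ put
\begin{align*}
S_x(b)&=u(x)-\sum_{n\ge0}\big[\varphi_{x_n}\big(a(\sigma^{n+1}x),\eta_{x_{n-1}}\cdots\eta_{x_0}b\big)-\varphi(\sigma^nx)\big],\\
U_x(a)&=u(x)+\sum_{n<0}\big[\varphi_{x_n}\big(\xi_{x_{n+1}}\cdots\xi_{x_{-1}}a,b(\sigma^nx)\big)-\varphi(\sigma^nx)\big].
\end{align*}
These functions are holomorphic, uniformly bounded, and H\"older in $x$. They satisfy $S_x(b(x))=u(x)=U_x(a(x))$ and
\begin{equation}\label{rec}
S_{\sigma x}\circ\eta_{x_0}-S_x=\varphi_{x_0}(a(\sigma x),\cdot),\qquad U_{\sigma x}-U_x\circ\xi_{x_0}=\varphi_{x_0}(\cdot,b(x)).
\end{equation}

Let $\cH^u,\cH^s$ be the Bergman spaces of the two balls, with $\cH^s=\mathbb C$ for a repeller. Put $\cH=\cH^u\oplus(\cH^s)^*$. For $f=(F,\ell)\in\cH$ define
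\begin{gather*}
L_ef=\big(F\circ\xi_e-\ell[\varphi_e],\ \ell(\,\cdot\circ\eta_e)\big),\qquad \ell[\varphi_e](a)=\ell(\varphi_e(a,\cdot)),\\
\ev_x(f)=F(a(x))+\ell(S_x),\qquad v_x=(-U_x,\delta_{b(x)}).
\end{gather*}
The operators $L_e$ are compact. We write $L_x^n=L_{x_{n-1}}\cdots L_{x_0}$.

\begin{lemma}\label{basic}
There are $C>0$ and $\theta<1$ with the following properties.
\begin{description}
\item[(1)] If $x,y\in K$ agree on $[0,n)$, then $\|\ev_x-\ev_y\|\le C\theta^n$. If they agree on $[-n,0)$, then $\|v_x-v_y\|\le C\theta^n$.
\item[(2)] For $x\in K$ we have $\ev_x=\ev_{\sigma x}\circ L_{x_0}$, $L_{x_0}v_x=v_{\sigma x}$ and $\ev_x(v_x)=0$.
\item[(3)] Let $z\in\Sigma$, and let $x,y\in K$ have the same vertices as $z$ and $\sigma^nz$. Then $\big|\ev_y(L_z^nv_x)+\sum_{j<n}\varphi(\sigma^jz)\big|\le C$.
\end{description}
\end{lemma}
\begin{proof}
For (1), compare the two points at time $\lfloor n/2\rfloor$ or $-\lfloor n/2\rfloor$, where they are exponentially close, and return to time $0$ by \eqref{rec}. Item (2) restates \eqref{rec} and the normalization. In (3), $\ev_y(L_z^nv_x)$ is a value of $S_y$, minus a value of $U_x$, minus the Birkhoff sum of length $n$ at the point $x^-z_0\cdots z_{n-1}y^+$. That sum differs from the one at $z$ by a bounded amount.
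\end{proof}

Thus $\ev_x$ depends only on $x^+$, and $v_x$ depends only on $x^-$.

\section{Flat vectors depend only on the future}\label{s3}

Fix an ergodic measure $\mu$ on $K$. This section uses only the compactness of the $L_e$ and the statements about $\ev$ in Lemma \ref{basic}(1),(2).

We recall the semi-invertible multiplicative ergodic theorem \cite{GQ}. Suppose that $\chi>0$ and $-\chi$ is not a Lyapunov exponent. Then there are measurable finite rank projections $\Pi_\chi(x)$ that commute with the cocycle and satisfy $\log\|\Pi_\chi(\sigma^nx)\|=o(|n|)$. The cocycle is invertible on their ranges $V_\chi(x)$. For some $\delta>0$, almost every $x$ and all large $n$,
\begin{equation}\label{os}
\|L^n(1-\Pi_\chi)\|\le e^{-(\chi+\delta)n},\qquad \|(L^n|_{V_\chi})^{-1}\|\le e^{(\chi-\delta)n}.
\end{equation}
These bounds hold both from $x$ to $\sigma^nx$ and from $\sigma^{-n}x$ to $x$. So the kernel of $\Pi_\chi(x)$ consists of the vectors whose forward orbit is $O(e^{-\chi n})$. The range consists of the vectors with a backward orbit that is $O(e^{\chi n})$. In particular $V_\chi(x)$ depends only on the past.

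Let $\mu_x$ be $\mu$ conditioned on $x^-$. Put
$$I(x)=\{f:\ev_y(f)=0\text{ for }\mu_x\text{-a.e. }y\},\qquad |f|_x=\dist(f,I(x)),$$
$$J(x)=\{f:\Pi_\chi(x)f\in I(x)\text{ for every }\chi\}.$$
We call the vectors of $J(x)$ \emph{flat} at $x$. Note that $L_{x_0}I(x)\subset I(\sigma x)$ almost everywhere.

\begin{theorem}\label{future}
$J(x)$ agrees almost everywhere with a function of $x^+$.
\end{theorem}

\subsection{Some lemmas}

\begin{lemma}\label{graded}
Let $E(x)$ be a measurable family of closed subspaces with $L_{x_0}E(x)\subset E(\sigma x)$. Then almost everywhere $\Pi_\chi(x)E(x)=E(x)\cap V_\chi(x)$, and $L_{x_0}$ maps this space onto the corresponding space at $\sigma x$.
\end{lemma}
\begin{proof}
Let $Q=\Pi_\chi E$. Its dimension does not decrease along orbits, so it is constant and $L_{x_0}Q(x)=Q(\sigma x)$. On a set of positive measure, every $q\in Q$ is the projection of a vector of $E$ of norm at most $C\|q\|$. Given $q\in Q(x)$, take $n$ with $\sigma^{-n}x$ in that set, and write $q=L^n\Pi_\chi f_n$ with $f_n\in E(\sigma^{-n}x)$. By \eqref{os} we can have $\|f_n\|\le Ce^{(\chi-\delta)n}\|q\|$. Then $L^nf_n\to q$, so $q\in E(x)$.
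\end{proof}

\begin{lemma}\label{small}
Given $\chi$ and $\beta>0$, there are a set $\Omega$ with $\mu(\Omega)>1-\beta$ and a constant $C$ such that the following holds for almost every $x$. For all $f\in\cH$ and all $E\subset\Omega$ with $\mu_x(E)>0$,
$$|f|_x\le C\mu_x(E)^{-C}\Big(\sup_{y\in E}|\ev_y(f)|+\|(1-\Pi_\chi(x))f\|\Big).$$
\end{lemma}
\begin{proof}
It suffices to treat $f\in V_\chi(x)$. Put $[f]_x=\dist(f,I(x)\cap V_\chi(x))$, so that $[f]_x\ge|f|_x$.

The unit sphere of the quotient is compact and $\ev_y$ is continuous in $y$. Hence there are $\delta_0>0$ and $N$, depending on $x^-$, with the following property. For each $f\in V_\chi(x)$, some cylinder of length $N$ has $\mu_x$-measure at least $\delta_0$, and $|\ev_y(f)|\ge\delta_0[f]_x$ almost everywhere on it. Choose a set $\Omega_0$ of positive measure, depending only on the past, on which the same $\delta_0$ and $N$ work.

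By Birkhoff's theorem, \eqref{os} and Lemma \ref{graded}, we can choose $\Omega$ and constants $c_1,n_1>0$ such that every $y\in\Omega$ satisfies two conditions:
\begin{itemize}
\item it visits $\Omega_0$ at least $c_1n$ times before time $n$, for all $n\ge n_1$;
\item $[L_y^jf]_{\sigma^jy}\ge c_1e^{-\chi j}[f]_y$ for all $j\ge0$ and $f\in V_\chi(y)$.
\end{itemize}

Draw $y$ from $\mu_x$, one symbol at a time. Consider its successive visits $j$ to $\Omega_0$ that are at least $N$ apart. These are stopping times. At each of them, with conditional probability at least $\delta_0$, the next $N$ symbols force
$$|\ev_y(f)|=|\ev_{\sigma^jy}(L_y^jf)|\ge\delta_0[L_y^jf]_{\sigma^jy}.$$
Therefore, for $n\ge n_1$,
$$\mu_x\{y\in\Omega:|\ev_y(f)|<c_1\delta_0e^{-\chi n}[f]_x\}\le(1-\delta_0)^{c_1n/N-1}.$$
Choose $n$ of order $1+\log(1/\mu_x(E))$ so that the right side is smaller than $\mu_x(E)$.
\end{proof}

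We say that a set has \emph{density one at $x$} if its relative $\mu_x$-measure in the cylinder $[x_0\cdots x_{n-1}]$ tends to $1$. By martingale convergence, a measurable set has density one at almost all of its points.

\begin{lemma}\label{flat}
For almost every $x$ the following hold.
\begin{description}
\item[(1)] $J(x)$ is closed, contains $I(x)$, and equals $L_{x_0}^{-1}J(\sigma x)$.
\item[(2)] $f\in J(x)$ if and only if $\liminf_ne^{\chi n}|L_x^nf|_{\sigma^nx}=0$ for every $\chi$.
\item[(3)] If $\{y:\ev_y(f)=0\}$ has density one at $x$, then $f\in J(x)$.
\end{description}
\end{lemma}
\begin{proof}
Item (1) follows from Lemma \ref{graded}. If $f\in J(x)$, then
\begin{equation}\label{fl}
|L_x^nf|_{\sigma^nx}\le\|L_x^n(1-\Pi_\chi(x))f\|.
\end{equation}
Conversely, Lemma \ref{graded} and \eqref{os} give, for any $f$ and large $n$,
$$|\Pi_\chi(x)f|_x\le e^{(\chi-\delta)n}\|\Pi_\chi(\sigma^nx)\|\,|L_x^nf|_{\sigma^nx}.$$
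These two inequalities prove (2).

For (3), take $\Omega$ from Lemma \ref{small} with $\beta<1/2$. For infinitely many $n$ we have $\mu_{\sigma^nx}(\Omega)\ge1/2$. For large such $n$, the function $y\mapsto\ev_y(L_x^nf)$ vanishes on a subset of $\Omega$ of $\mu_{\sigma^nx}$-measure at least $1/4$. Apply Lemma \ref{small} and then (2).
\end{proof}

\subsection{Proof of Theorem \ref{future}}
Put $h=h(\mu)$. Fix $\chi$ and $\beta$, and let $\Omega,C$ be given by Lemma \ref{small}. Choose an integer $q$ with $\theta^q\max_e\|L_e\|\le e^{-\chi}$, and choose $0<\eps<1/(12C)$. Let
$$W_n(z)=\{w:|w|=qn,\ \mu_z(\Omega\cap[w])\ge e^{-(hq+\eps)n}\}.$$
Call $z$ and $z'$ \emph{linked} if they agree on $[-n,0)$ and
$$\#(W_n(z)\cap W_n(z'))\ge e^{(hq-5\eps)n}.$$

\emph{Step 1: most pairs are linked.} Let $z,z'$ have law $\mu$, agree on $[-n,qn)$, and be independent given this window. Let $p$ be their common word on $[-n,0)$, and $w$ their common word on $[0,qn)$. Given $p$, the law of $(z^-,z'^-,w)$ is
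$$\mu(dz^-\mid p)\,\mu(dz'^-\mid p)\,\frac{\mu_z[w]\,\mu_{z'}[w]}{\mu(w\mid p)}.$$
Use the Shannon--McMillan--Breiman theorem, in its ordinary and conditional forms, and martingale convergence. With probability at least $1-2\beta-o(1)$ we get
$$\mu_z[w],\ \mu_{z'}[w]\le e^{-(hq-\eps)n},\qquad\mu(w\mid p)\ge e^{-(hq+\eps)n},\qquad w\in W_n(z)\cap W_n(z').$$
Sum over $w$ for fixed pasts. The probability that these conditions hold and the pair is not linked is at most
$$e^{(hq-5\eps)n}e^{-2(hq-\eps)n}e^{(hq+\eps)n}=e^{-2\eps n}.$$

\emph{Step 2: linked pairs have nearly the same relations.} Let $z,z'$ be linked. For $f\in\cH$, let $f_n$ be its image under the product of operators along their common word $p$. Call $z$ \emph{regular} if $\|(1-\Pi_\chi(z))f_n\|\le e^{-\chi n}\|f\|$ for all $f$. By \eqref{os} and stationarity, regularity has probability $1-o(1)$.

On the support of $\mu_{z'}$ we have $|\ev_y(f_n)|\le C_1|f_n|_{z'}$. By Lemma \ref{basic}(1), the same bound holds on each cylinder of $W_n(z')$, up to an error $C_1e^{-\chi n}\|f\|$. These cylinders meet $\Omega$ in a set of $\mu_z$-measure at least $e^{-6\eps n}$. If $z$ is regular, Lemma \ref{small} therefore gives
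\begin{equation}\label{transfer}
|f_n|_z\le C_2e^{n/2}\big(|f_n|_{z'}+e^{-\chi n}\|f\|\big).
\end{equation}

\emph{Step 3.} Let $x,x'$ have law $\mu$, have the same future, and be independent given that future. The points $\sigma^nx$ and $\sigma^nx'$ agree on $[-n,qn)$. Draw a third point $z$ from $\mu$ conditioned on this window. With probability at least $1-4\beta-o(1)$, all three points are regular and $z$ is linked to the other two. In that case \eqref{fl} and two applications of \eqref{transfer} give
$$|L_x^nf|_{\sigma^nx}\le C_3e^{(1-\chi)n}\|f\|\qquad\text{for all }f\in J(x').$$
So, with probability at least $1-4\beta$, this bound holds for infinitely many $n$. Since $\beta$ and $\chi$ are arbitrary, Lemma \ref{flat}(2) gives $J(x')\subset J(x)$ almost surely. By symmetry $J(x)=J(x')$ almost surely, which proves the theorem. \qed

\section{Flat vectors for analytic data}\label{s4}

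\begin{proposition}\label{exact}
For almost every $x$ there is $n(x)$ such that, for every $n\ge n(x)$,
$$J(x)=\{f:\ev_y(f)=0\text{ for }\mu_x\text{-a.e. }y\in[x_0\cdots x_{n-1}]\}.$$
For flows one can take $n(x)=0$, so that $J(x)=I(x)$.
\end{proposition}

The inclusion $\supset$ is Lemma \ref{flat}(3). We prove the other inclusion separately in the two settings.

\subsection{Repellers}
Since $v_x\in I(x)$, we may subtract a multiple of $v_x$ and consider a flat vector $(F,0)$.

Apply the multiplicative ergodic theorem to the cocycle $F\mapsto F\circ\xi_e$ on $\cH^u$. The exponent $0$ corresponds to the constants, and the other Oseledets vectors vanish at $a(x)$. The derivatives of the $\xi_e$ have uniformly bounded inverses. So a function with nonzero differential at $a(x)$ decays no faster than a fixed exponential rate. We can therefore choose local coordinates $z_1,\dots,z_d$ at $a(x)$, each lying in a single Oseledets space, with exponents $-w_i<0$.

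Each $z_i$ has a backward orbit with growth rate $w_i$. The forward and backward rates also hold in the supremum norm, since the cocycle maps $\cH^u$ boundedly into bounded functions. Multiplying orbits, we see that a monomial $z^\gamma$ lies in $V_\chi(x)$ if $\langle\gamma,w\rangle<\chi$. It lies in the kernel of $\Pi_\chi(x)$ if $\langle\gamma,w\rangle>\chi$. A function vanishing to sufficiently high order at $a(x)$ also lies in the kernel.

Expand $F=\sum c_\gamma z^\gamma$ near $a(x)$. For $\chi$ outside a discrete set it follows that
$$\Pi_\chi(x)(F,0)=\Big(\sum_{\langle\gamma,w\rangle<\chi}c_\gamma z^\gamma,\,0\Big).$$
These vectors lie in $I(x)$. The sums converge to $F$ on a neighborhood of $a(x)$ that does not depend on $F$. This proves Proposition \ref{exact} for repellers.

\subsection{Algebraic flows}\label{s42}
Let $t_n=t_n(x)$ be the successive return times of the algebraic flow, and let $\bar t=\max t_1$. Let $\mathcal W$ be the additive semigroup generated by $0$ and the weights. The number of its elements below $T$ grows polynomially in $T$. Let $w_{\max}$ be the largest weight of $\mathrm{ad}X$, and put $\kappa=(2r/r_0)^{1/w_{\max}}$. Our requirement on $r$ is $\kappa e^{\bar t}<1$.

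In the normal chart at $x$, expand $F=\sum_vF_v$ into weighted homogeneous polynomials, with $v\in\mathcal W$. Let $\ell_w$ be the composition of $\ell$ with the projection onto weight $w$. Give polynomials the supremum norm on the ball of radius $r_0$, and give $\ell_w$ the dual norm.

Projection onto a weight is an average over weighted rotations, so it does not increase supremum norms on balls. A polynomial of weight $v$ has degree at least $v/w_{\max}$. Hence its supremum on $D^u$ is at most $\kappa^v$ times its norm, and $\|\ell_w\|\le C\kappa^w\|\ell\|$.

In these coordinates $L_{x_0}$ acts by
$$\ell_w\mapsto\mathsf B\ell_w,\qquad F_v\mapsto\mathsf AF_v-\sum_w\mathsf C_{vw}\ell_w.$$
Here $\mathsf A$ and $\mathsf B$ are isometries multiplied by $e^{-vt_1}$ and $e^{-wt_1}$. The operator $\mathsf C_{vw}$ comes from a bihomogeneous part of $\varphi$, so $\|\mathsf C_{vw}\|\le C$. For $v\ne w$, the equation
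$$\mathsf M_{vw}(\sigma x)\mathsf B-\mathsf A\mathsf M_{vw}(x)=\mathsf C_{vw}(x)$$
is solved by
$$\mathsf M_{vw}(x)=-\sum_{n\ge0}\mathsf A^{-n-1}\mathsf C_{vw}(\sigma^nx)\mathsf B^n\quad(v<w),$$
$$\mathsf M_{vw}(x)=\sum_{n\ge1}\mathsf A^{n-1}\mathsf C_{vw}(\sigma^{-n}x)\mathsf B^{-n}\quad(v>w),$$
where powers denote products along the orbit. Summing the geometric series gives
\begin{equation}\label{M}
\|\mathsf M_{vw}\|\le Ce^{\bar t\min(v,w)}(1+|v-w|^{-1}).
\end{equation}

Fix $T\notin\mathcal W$, and let $\mathsf M$ be the sum of the $\mathsf M_{vw}$ with $v$ and $w$ on opposite sides of $T$. By \eqref{M} and the choice of $r$, the map $(F,\ell)\mapsto(F+\mathsf M\ell,\ell)$ is a uniformly bounded invertible change of coordinates on $\cH$. After this change the cocycle preserves two complementary spaces: the span of the weights below $T$, and the space where those components vanish. Let $\Pi^T$ be the resulting projection onto the first.

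Let $T^-<T<T^+$ be the neighbors of $T$ in $\mathcal W$. The cocycle is triangular on both spaces. On the first, the inverse of $L^n$ is $O(ne^{T^-t_n})$. On the second, $L^n=O(ne^{-T^+t_n})$. Indeed, $F$ is bounded by $C\|F\|$ on the ball of radius $r/2$ about $a(x)$. So its component of weight $v$, after $n$ steps, is at most $C^{v+1}e^{-vt_n}\|F\|$ on $D^u$, and we sum over $v\ge T^+$. The bound for $\ell$ follows by duality. Hence $\Pi^T=\Pi_\chi$ almost everywhere, with $\chi=T\int t_1\,d\mu$.

Choose a sequence $T\to\infty$ with $\dist(T,\mathcal W)\ge T^{-C}$. We claim that along this sequence
\begin{equation}\label{complete}
\ev_y(\Pi^T(x)f)\to\ev_y(f)\qquad\text{for all }y\in K\text{ with the same vertex as }x.
\end{equation}
The difference consists of three terms.
\begin{itemize}
\item The tail $\sum_{v>T}F_v(a(y))$ tends to zero, since $a(y)$ is within $r/8$ of $a(x)$.
\item The tail $\sum_{w>T}\ell_w(S_y)$ tends to zero, since $S_y$ is bounded on the ball of radius $r_0$.
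\item By \eqref{M}, the terms involving $\mathsf M$ are bounded by
$$CT^C\|\ell\|\sum_{\max(v,w)>T}\kappa^{\max(v,w)}(\kappa e^{\bar t})^{\min(v,w)},$$
which tends to zero.
\end{itemize}
This proves \eqref{complete}. It follows that $J(x)\subset I(x)$, and the proof of Proposition \ref{exact} is complete. We also note that the second component of $\Pi^T(F,\ell)$ is $\sum_{w<T}\ell_w$, which depends only on $\ell$.

\subsection{Analytic hulls}
Let $\cF_\mu(x)$ be the support of the law of the future given $x^-$. Let $\cP_\mu(x)$ be the support of the law of the past given $x^+$. Put $J_\mu^u(x)=\{F:(F,0)\in J_\mu(x)\}$.

Everything above also holds for the balls of radius $3r/4$. So Lemma \ref{flat}(3) and Proposition \ref{exact} apply to all holomorphic functions on $D^u$. Consider the smallest analytic subset of $D^u$ containing $a(\cF_\mu(x)\cap[x_0\cdots x_{n-1}])$. It is therefore independent of $n$ for large $n$, and we call it $Z_\mu^u(x)$. The space $J_\mu^u(x)$ consists of the functions in $\cH^u$ that vanish on it.

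\begin{lemma}\label{irr}
For almost every $x$, the set $Z_\mu^u(x)$ is irreducible and its dimension does not depend on $x$. It lies in the analytic hull of $a(E)$ whenever $E$ has density one at $x$.
\end{lemma}
\begin{proof}
The last assertion follows from Lemma \ref{flat}(3), since analytic subsets of a ball are cut out by global holomorphic functions.

For a given past, only countably many sets $Z_\mu^u(x)$ occur, and they have countably many irreducible components. So for almost every $x$, the preimage under $a$ of each component through $a(x)$ has density one at $x$. Such a component then contains $Z_\mu^u(x)$, which is thus irreducible. Finally $\xi_{x_0}(Z_\mu^u(\sigma x))\subset Z_\mu^u(x)$, so the dimension is constant by ergodicity.
\end{proof}

For flows we apply the same results with time reversed. The analytic hull $Z_\mu^s(x)$ of $b(\cP_\mu(x))$ is irreducible and has constant dimension. Any set of pasts of positive conditional measure has the same hull. The closed span $N_\mu(x)$ of the functionals $\delta_b$, $b\in b(\cP_\mu(x))$, is a function of the future by definition. By Theorem \ref{future} it is also a function of the past. For repellers, $Z_\mu^s$ is a point and $N_\mu=\mathbb C$.

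\section{Proof of Theorems \ref{A} and \ref{B}}\label{s5}

\subsection{States}
For an ergodic maximizing measure $\mu$, put
$$m(\mu)=\dim Z_\mu^u+\dim Z_\mu^s,\qquad R_\mu(x)=\{(F,\ell)\in J_\mu(x):\ell\in N_\mu(x)\}.$$
By the previous sections, the following hold almost everywhere.
\begin{description}
\item[(R1)] $R_\mu(x)$ is a function of $x^+$. Given $x^-$, it takes countably many values.
\item[(R2)] $L_{x_0}R_\mu(x)\subset R_\mu(\sigma x)$, $v_x\in R_\mu(x)$, and $\ev_x$ vanishes on $R_\mu(x)$.
\item[(R3)] For flows, $v_z\in I_\mu(x)$ for every $z\in\cP_\mu(x)$.
\end{description}
For (R3), almost every $z$ with the same future as $x$ satisfies $v_z\in I_\mu(z)=I_\mu(x)$, and $v_z$ is continuous in $z$.

Theorems \ref{A} and \ref{B} will follow from the next statement.

\begin{proposition}\label{main}
Let $\mu_0$ be ergodic and maximizing, let $N_0\ge1$, and let $0<c\le h(\mu_0)/\int\tau\,d\mu_0$. Then there is an ergodic maximizing $\nu$ that agrees with $\mu_0$ on words of length $N_0$ and satisfies $h(\nu)/\int\tau\,d\nu=c$.
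\end{proposition}

Let $\cC$ be the set of ergodic maximizing $\nu$ that agree with $\mu_0$ on words of length $N_0$ and satisfy $h(\nu)\ge c\int\tau\,d\nu$. Choose $\mu\in\cC$ with $m(\mu)$ as large as possible. We may assume $h(\mu)>c\int\tau\,d\mu$. Take $N\ge N_0$ so large that
\begin{equation}\label{slack}
h(\mu)>c\int\tau\,d\nu\quad\text{whenever $\nu$ agrees with $\mu$ on words of length }N.
\end{equation}
Define the \emph{state} of $x$ by
$$\omega(x)=(R_\mu(x),\,x_{-N}\cdots x_{-1}).$$
It is a function of $x_{\ge-N}$ with values in a standard Borel space. Let $\rho$ be its law, and let $\pi$ be the law of $(\omega(x),\omega(\sigma x))$.

By \emph{the Markov chain} we mean the stationary chain with two-step law $\pi$. It is ergodic, since a function of the state that is preserved by $\pi$-almost every transition gives a $\sigma$-invariant function of $x$. Every path of states spells a point of $\Sigma$.

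\subsection{Some lemmas}

\begin{lemma}\label{support}
For $\mu$-almost every $x$ and every $n$, the Markov chain started at $\omega(x)$ spells $x_0\cdots x_{n-1}$ with positive probability. The same holds backward for $x_{-n}\cdots x_{-1}$.
\end{lemma}
\begin{proof}
Let $Y_w$ be the set of states from which $w$ has positive probability. By induction on $n$, the pair $(x_0,\omega(\sigma x))$ lies in $\{x_0\}\times Y_{x_1\cdots x_{n-1}}$. This is one of finitely many sets, so it almost surely has positive conditional probability given $\omega(x)$. The backward case is the same.
\end{proof}

Consider a process of states $(\omega_j)_{j\in\mathbb Z}$ that is stationary and ergodic under the shift by some $k\ge1$. Assume that the law of each $(\omega_j,\omega_{j+1})$ is absolutely continuous with respect to $\pi$. Assume also that the laws of $\omega_0,\dots,\omega_{k-1}$ average to $\rho$. Let $x$ be the point it spells, and let $\nu$ be the average of the laws of $x,\sigma x,\dots,\sigma^{k-1}x$.

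We call the process \emph{rich} if, almost surely, two conditions hold:
\begin{itemize}
\item every word that the Markov chain can spell forward from $\omega_0$ begins an element of $\cF_\nu(x)$;
\item every word that it can spell backward from $\omega_0$ ends an element of $\cP_\nu(x)$.
\end{itemize}
The Markov chain itself is rich.

\begin{lemma}\label{rich}
The measure $\nu$ is ergodic and maximizing, and it agrees with $\mu$ on words of length $N$. If the process is rich and $\nu\in\cC$, then $\omega_0=(R_\nu(x),x_{-N}\cdots x_{-1})$ almost surely.
\end{lemma}
\begin{proof}
Ergodicity and the word frequencies are immediate. For each $n$, draw a point $x^{(n)}$ from $\mu$ conditioned on $\omega(x^{(n)})=\omega_n$. By (R2), $L_x^nv_{x^{(0)}}$ lies in $R_\mu(x^{(n)})$, so it is annihilated by $\ev_{x^{(n)}}$. Lemma \ref{basic}(3) shows that the Birkhoff sums of $\varphi$ at $x$ are bounded. So $\nu$ is maximizing.

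Now assume that the process is rich and $\nu\in\cC$. Let $n$ be a multiple of $k$. By (R1), the set $\{\omega=\omega_n\}$ has $\mu$-density one at $x^{(n)}$. By Lemma \ref{support} and richness, $\cF_\nu(\sigma^nx)$ contains the futures of $\mu_{x^{(n)}}$-almost all points of this set. Lemmas \ref{flat}(3) and \ref{irr} give
\begin{equation}\label{incl}
I_\nu(\sigma^nx)\subset J_\mu(x^{(n)}),
\end{equation}
and, for large $n$,
$$Z_\nu^u(x)\supset\xi_{x_0}\cdots\xi_{x_{n-1}}\big(Z_\mu^u(x^{(n)})\big).$$

Write $x'=x^{(0)}$. Let $\cP'(x')$ be the set of pasts in $\cP_\mu(x')$ that end with $x'_{-N}\cdots x'_{-1}$. In the same way $\cP'(x')\subset\cP_\nu(x)$. This set has positive conditional measure, so $Z_\mu^s(x')\subset Z_\nu^s(x)$.

Since $m(\nu)\le m(\mu)$, both inclusions between analytic sets are inclusions between sets of equal dimension. These sets are irreducible. Using Lemma \ref{flat}(1) along the transitions $(\omega_j,\omega_{j+1})$, we obtain
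\begin{equation}\label{equal}
J_\nu^u(x)=J_\mu^u(x'),\qquad N_\nu(x)=N_\mu(x').
\end{equation}

For repellers $R=J$. Then \eqref{incl}, Proposition \ref{exact} and Lemma \ref{flat}(1) give $J_\nu(x)\subset J_\mu(x')$. Each of these spaces contains the common subspace in \eqref{equal} with codimension one. So they are equal.

For flows $J=I$, and \eqref{incl} with $n=0$ gives $R_\nu(x)\subset R_\mu(x')$. For the converse, let $E(x')$ be the closed span of the $v_z$ with $z\in\cP'(x')$. This family satisfies the hypothesis of Lemma \ref{graded}. By (R3), applied to both measures,
$$E(x')\subset I_\mu(x')\cap I_\nu(x).$$
The second components of its elements are dense in $N_\mu(x')$.

Let $f\in R_\mu(x')$ and $\Pi=\Pi^T(x')$. Since $\Pi$ has finite rank, some $q\in\Pi E(x')\subset E(x')$ has the same second component as $\Pi f$. So $\Pi f-q=(F,0)$, and this vector lies in $I_\mu(x')$. By \eqref{equal} it also lies in $I_\nu(x)$. Hence $\Pi f\in I_\nu(x)$. Letting $T\to\infty$ in \eqref{complete} gives $f\in I_\nu(x)$, and thus $f\in R_\nu(x)$.
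\end{proof}

Let $\nu_*$ be the law of the point spelled by the Markov chain.

\begin{lemma}\label{chain}
We have $h(\nu_*)>c\int\tau\,d\nu_*$. In the Markov chain, $\omega_0$ is determined by $\omega_1$ and $x_{-N}$, and the forward transition kernel is atomic. Let $p_k$ and $q_k$ be the probabilities of the path $(\omega_0,\dots,\omega_k)$ given its first and its last state, respectively. Then
$$\tfrac1k\,\mathbb E\log^+(p_k/q_k)\to0.$$
\end{lemma}
\begin{proof}
The variables $x_{-N}$ and $\omega_1$ have the same joint law under the chain and under $\mu$. Under $\mu$, the state $\omega_1$ is a function of $x_{>-N}$. Therefore
$$h(\nu_*)\ge H(x_{-N}\mid\omega_1,\omega_2,\dots)=H(x_{-N}\mid\omega_1)\ge h(\mu).$$
By \eqref{slack} this proves the first assertion, and $\nu_*\in\cC$. By Lemma \ref{rich}, the states of the chain are the states of $\nu_*$, so they satisfy (R1).

In particular $\omega_0$ is a function of $x_{\ge-N}$. Given $(\omega_1,x_{-N})$, it is independent of $x_{\ge1}$. So it is determined by $(\omega_1,x_{-N})$, and
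$$\mathbb E(-\log q_1)=H(x_{-N}\mid\omega_1)=h(\nu_*).$$
Similarly, $\omega_1$ takes countably many values given $x_{\le0}$, and it is independent of $x_{<0}$ given $(\omega_0,x_0)$. So the forward kernel is atomic.

By the ergodic theorem, $-\frac1k\log q_k\to h(\nu_*)$ almost surely and in $L^1$. On the other hand,
$$p_k\le\mathbb P(x_0\cdots x_{k-1}\mid x^-,\omega_0)\le\frac{\mathbb P(x_0\cdots x_{k-1}\mid x^-)}{\mathbb P(\omega_0\mid x^-)},$$
and the denominator is positive by (R1). So $\liminf(-\frac1k\log p_k)\ge h(\nu_*)$ almost surely. Since $\log^+(p_k/q_k)\le-\log q_k$, uniform integrability finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Fix $0<\eps<c\min\tau$. The chain observed every $k$ steps has at most $k$ ergodic components. They are given by sets of states and are permuted cyclically. By Lemma \ref{chain} we can choose $k$ and one component, with marginal $\rho'$, on which
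\begin{equation}\label{drift}
\mathbb E\log^+(p_k/q_k)<\eps k.
\end{equation}

For each state $\omega'$, divide $[0,1)$ measurably into finitely many intervals, indexed by the $k$-step paths ending at $\omega'$, with lengths $q_k$. For each state $\omega$, divide $[0,1)$ measurably into countably many intervals, indexed by the $k$-step paths starting at $\omega$, with lengths $p_k$. For a path from $\omega$ to $\omega'$, let $\Psi$ map its interval over $\omega'$ affinely onto its interval over $\omega$. Then $\Psi$ is invertible and preserves $\rho'\times\mathrm{Leb}$. Its slope is $p_k/q_k$.

For $\lambda\in[0,1]$, define a stationary Markov process on pairs $(\omega,s)$, running backward in time. At each step apply $\Psi$. Then, with probability $\lambda$ and independently of everything else, replace $s$ by a fresh uniform variable. We call this a \emph{reset}. Filling in the paths gives a process $(\omega_j)$ that is stationary under the shift by $k$. Each block has the same law as in the chosen component of the Markov chain.

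For $\lambda>0$ this process is ergodic. Indeed, resets force an invariant function of $(\omega,s)$ to depend only on $\omega$, and it is then constant on the component.

The process is also rich for $\lambda>0$. Condition on $\omega_0$ and on the symbols on one side of time $0$. With probability $\lambda^n$, resets occur at time $0$ and at the next $n-1$ block boundaries on the other side. On this event, the first $n$ blocks on that side have the Markov law. Let $\nu_\lambda$ be the associated measure on $\Sigma$. It depends continuously on $\lambda$, and $\nu_1=\nu_*$.

Let $w_0,w_1,\dots$ be the successive words of length $k$ that precede $x_{-N}$, read from right to left. Together with $\omega_0$ they determine all earlier states. Put
$$H_n(\lambda)=H(w_0,\dots,w_{n-1}\mid\omega_0),\qquad \mathfrak h(\lambda)=H(w_0\mid\omega_j,\ j\ge0).$$
Each $H_n$ is continuous on $[0,1]$. We have
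\begin{equation}\label{lower}
\mathfrak h(\lambda)\le H(w_0\mid x_{\ge-N})=k\,h(\nu_\lambda).
\end{equation}
By Lemma \ref{rich} and (R1), equality holds whenever $\lambda>0$ and $\nu_\lambda\in\cC$.

\emph{The function $\mathfrak h$ is continuous on $(0,1]$.} Let $s_0$ be the interval coordinate at time $0$. The chain rule and the Markov property give
$$H(w_0,\dots,w_{n-1}\mid\omega_0,s_0)\le n\,\mathfrak h(\lambda)\le H_n(\lambda).$$
The two outer terms differ by the information that these words carry about $s_0$, given $\omega_0$. All such information is contained in the time of the first reset and the words read before it. That time is geometric, so the difference is bounded, locally uniformly in $\lambda>0$. Hence $H_n/n\to\mathfrak h$ locally uniformly on $(0,1]$.

\emph{The function $\mathfrak h$ is small near $0$.} Take $\lambda=0$. Let $d_j$ be the distance from the interval coordinate of $\Psi^j(\omega_0,s_0)$ to the endpoints of its interval in the finite partition. Given $\omega_0$, the values of $s$ that produce the same words $w_0,\dots,w_{n-1}$ as $s_0$ form an interval. Its length is at least
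$$\min_{j<n}d_j\cdot\prod_{i<n}\max(1,p_k/q_k)^{-1}\circ\Psi^i.$$
The variable $\log d_0$ is integrable, so $\mathbb E\max_{j<n}(-\log d_j)=o(n)$. By \eqref{drift}, $H_n(0)<\eps kn$ for some $n$. Since $\mathfrak h\le H_n/n$, it follows that $\mathfrak h(\lambda)<\eps k$ for small $\lambda$.

Consider the continuous function
$$\lambda\mapsto\frac{\mathfrak h(\lambda)}{k\int\tau\,d\nu_\lambda}.$$
It is smaller than $c$ near $0$. At $\lambda=1$ it equals $h(\nu_*)/\int\tau\,d\nu_*>c$. So it equals $c$ at some $\lambda\in(0,1)$. By \eqref{lower} and Lemma \ref{rich}, $\nu_\lambda\in\cC$. Hence equality holds in \eqref{lower}, and $\nu_\lambda$ is the required measure. \qed

\subsection{Proof of Theorems \ref{A} and \ref{B} and Corollary \ref{C}}
For $c>0$, lift $\mu$ to an ergodic measure on $\Sigma$, apply Proposition \ref{main} with $N_0$ large, and project.

For $c=0$, note that $M_g^{erg}(\alpha)$ is a $G_\delta$ subset of a compact metric space, and so is a Baire space. Entropy is upper semi-continuous by expansiveness. Thus for each $j$ the measures of entropy less than $1/j$ form an open subset, which is dense by the case $c>0$. The intersection of these sets is dense. This proves both theorems, and the last two assertions of Corollary \ref{C}.

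It remains to prove the equality in Corollary \ref{C}. At an endpoint, $M_g(\alpha)$ is a compact face of the simplex of invariant measures. Its largest entropy is therefore attained by an ergodic measure, and Theorem \ref{A} gives all smaller values.

Now let $\alpha\in\mathrm{Int}(L_g)$. By the thermodynamic formalism of H\"older potentials \cite{BR}, the largest entropy in $M_g(\alpha)$ is attained by the equilibrium state of a multiple of $g$, which is ergodic. Let $c$ be a smaller value. Nearby equilibrium states have entropy greater than $c$ and averages on both sides of $\alpha$. Approximate them by measures on a single horseshoe in $\Lambda$, using a subshift of finite type that avoids the boundary of the Markov partition, as in \cite[Section 2.3]{HT}. A convex combination of the two approximations has average $\alpha$ and entropy greater than $c$. Now \cite[Theorem A]{HT}, applied to this horseshoe, gives an ergodic measure with average $\alpha$ and entropy $c$. \qed

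\begin{thebibliography}{99}
\bibitem{Al} S. Alpern, Rotational representations of stochastic matrices, \emph{Ann. Probab.} 11 (1983).
\bibitem{AV} A. Avila and M. Viana, Extremal Lyapunov exponents: an invariance principle and applications, \emph{Invent. Math.} 181 (2010).
\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, Dimension and product structure of hyperbolic measures, \emph{Ann. of Math.} 149 (1999).
\bibitem{Bou} T. Bousch, La condition de Walters, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001).
\bibitem{Bow} R. Bowen, Symbolic dynamics for hyperbolic flows, \emph{Amer. J. Math.} 95 (1973).
\bibitem{BR} R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows, \emph{Invent. Math.} 29 (1975).
\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011).
\bibitem{GS} R. Gao and W. Shen, Low complexity of optimizing measures over an expanding circle map (2024).
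\bibitem{GSZ} R. Gao, W. Shen and R. Zhang, Typicality of periodic optimization over an expanding circle map, arXiv:2501.10949.
\bibitem{GQ} C. Gonz\'alez-Tokman and A. Quas, A semi-invertible operator Oseledets theorem, \emph{Ergodic Theory Dynam. Systems} 34 (2014).
\bibitem{Gr} C. Grillenberger, Constructions of strictly ergodic systems I. Given entropy, \emph{Z. Wahrsch. Verw. Gebiete} 25 (1973).
\bibitem{HT} X. Hou and X. Tian, Conditional intermediate entropy and Birkhoff average properties of hyperbolic flows, arXiv:2209.02959.
\bibitem{Je} O. Jenkinson, Ergodic optimization, \emph{Discrete Contin. Dyn. Syst.} 15 (2006).
\bibitem{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980).
\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, On fractal measures and Diophantine approximation, \emph{Selecta Math.} 10 (2004).
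\bibitem{Le} F. Ledrappier, Positivity of the exponent for stationary sequences of matrices, in \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986.
\bibitem{LT} W. Lin and X. Tian, Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three, arXiv:2608.15825.
\bibitem{Ts} M. Tsujii, Exponential mixing for generic volume-preserving Anosov flows in dimension three, \emph{J. Math. Soc. Japan} 70 (2018).
\end{thebibliography}

\end{document}
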